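\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\dd}{{\bf D}}
\newcommand{\lb}{\underline{L}}
\newcommand{\db}{\overline{\delta}}
\newcommand{\trc}{\mathrm{tr}\chi}
\newcommand{\hch}{\widehat{\chi}}
\newcommand{\nabb}{\nabla\mkern-13mu/\,}
\newcommand{\lap}{\Delta\mkern-13mu/\,}
\newcommand{\dv}{\operatorname{div}}
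\newcommand{\avg}{\operatorname{avg}}
\newcommand{\xt}[2]{L^{#1}_{x'}L^{#2}_t}

\begin{document}

\begin{center}
\Large{\bf Parametrix for wave equations on a rough background: optimal time integrability of the error term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}

{\bf Abstract.} The proof of the bounded $L^2$ curvature theorem relies on Szeftel's space-time $L^2$ estimate for the error term of a plane wave parametrix. Under fewer hypotheses, we bound this error term in $L^p_tL^2_x$ for every $p<\infty$, with a constant $O(\sqrt p)$. We also bound it on every time slice, with a loss of the square root of the logarithm of the frequency. A family of optical functions on Minkowski space shows that both bounds are optimal. In particular, Szeftel's regularity assumptions do not imply the estimate for $p=\infty$.

\section{Introduction}

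Let $(\MM,{\bf g})$ be a four dimensional solution of the Einstein vacuum equations, foliated by maximal hypersurfaces $\Sigma_t$, $0\le t\le1$, with second fundamental form $k$. The bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel \cite{KRS} controls such a solution in terms of the volume radius of $\Sigma_0$ and of the $L^2$ norms of its curvature and of $\nabla k$. The bilinear estimates behind this theorem are derived from the parametrix
\[
Sf(t,x)=\int_{\R^3}e^{i|\xi|u(t,x,\om)}f(\xi)\,d\xi,\qquad \om=\xi/|\xi|,
\]
in which each $u(\cdot,\om)$ solves the eikonal equation. Up to a constant factor, $\square_{\bf g}Sf$ equals
\begin{equation}\label{err}
Ef(t,x)=\int_{\R^3}e^{i|\xi|u(t,x,\om)}\,(b^{-1}\trc)(t,x,\om)\,|\xi|f(\xi)\,d\xi,
\end{equation}
where $b$ and $\trc$ are the lapse and the expansion of the level hypersurfaces of $u$.

Szeftel studies $S$ in four papers. The first two \cite{I,II} concern $t=0$, the third \cite{III} gives the regularity of $u$ on $\MM$, and the fourth proves the following estimate.

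\begin{theorem}[Theorem 2.15 in \cite{IV}]\label{th:old}
If $u$ satisfies Assumptions 1--3 and the hypotheses of sections 2.5--2.8 of \cite{IV} with a small constant $\ep$, then $\|Ef\|_{L^2(\MM)}\les\ep\||\xi|f\|_{L^2(\R^3)}$.
\end{theorem}

We know of no later improvement of this result. General theorems on rough Fourier integral operators, such as those of \cite{DS,RS}, require more derivatives in $x$ or in $\xi$ than are available here. The parametrices of Smith \cite{Sm} and of Smith and Tataru \cite{SmTa} require more regular metrics.

The symbol of $E$ and its first derivatives are controlled at each time, so it is natural to ask for an estimate in $L^\infty_tL^2(\Sigma_t)$. We determine how close to this the hypotheses allow one to get. We prove
\begin{equation}\label{intro}
\|Ef\|_{L^p_tL^2(\Sigma_t)}\les\sqrt p\,\ep\,\||\xi|f\|_{L^2(\R^3)},\qquad 2\le p<\infty,
\end{equation}
and we show that the factor $\sqrt p$ cannot be improved. Assumption 3 of \cite{IV}, which concerns a second derivative of $\trc$, is not needed. The precise statements are Theorems \ref{th1} and \ref{th2}.

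From \cite{IV} we quote an estimate for a single angular patch. We also borrow the idea of decomposing the symbol in frequency along the wave fronts. The almost orthogonality arguments, which form the bulk of \cite{IV}, are replaced by the following ingredients:
\begin{itemize}
\item a comparison of two wave fronts meeting at a small angle. Since $\trc$ is bounded, elliptic estimates make their difference flatter than either of them. Gaining regularity from $\trc$ by elliptic theory is a basic idea of \cite{KR1,III};
\item a Whitney decomposition of the pairs of directions, as in \cite{TVV}, which turns this comparison into almost orthogonality on each $\Sigma_t$;
\item a velocity averaging lemma in the spirit of Golse, Lions, Perthame and Sentis \cite{GLPS}. After integration in time, it gains a power where \cite{IV} has to remove a logarithm.
\end{itemize}

\section{Main results}

\subsection{Geometry of the foliations generated by $t$ and $u$}

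We use the notation of \cite{IV}. The slices $\Sigma_t$ are connected and complete. All objects are smooth, and constants depend only on the bounds listed below. We write $T$, $n$, $g$, $\nabla$ for the future unit normal, lapse, metric and connection of $\Sigma_t$, and $\dd$ for the connection of ${\bf g}$.

Let $u=u_\om=u(\cdot,\om)$. Its level sets are denoted by $\HH_u$. The surfaces $P_{t,u}=\HH_u\cap\Sigma_t$ have gradient $\nabb$ and Laplacian $\lap$. We set
\[
b^{-1}=Tu=|\nabla u|,\qquad N=-b\nabla u,\qquad L=T+N=-b\,\dd u,\qquad \lb=T-N.
\]
For $e_A$ tangent to $P_{t,u}$, let $\chi_{AB}={\bf g}(\dd_AL,e_B)$, with traceless part $\hch$, and let $\zeta_A=\frac12{\bf g}(\dd_{\lb}L,e_A)$. A subscript indicates the direction when needed. With $\db=k(N,N)-n^{-1}Nn$, we have (see section 2 of \cite{III})
\begin{equation}\label{struct}
\dv N=\trc-k(N,N),\qquad Lb=-\db b,\qquad L\trc=-\tfrac12(\trc)^2-|\hch|^2-\db\,\trc .
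\end{equation}
Let $\Gamma_\om=|k|+|\chi|+|\zeta|+|\lb b|$. Under the pointwise bounds of Assumption A below, the Ricci equations and the identity $\zeta_A=\nabb_A\log b+k(N,e_A)$ give
\[
|\dd b|+|\nabla N|+|\nabla^2u|+|\dd^2u|\les1+\Gamma_\om .
\]

The generators of $\HH_u$ are the integral curves of $nL$. They are parametrized by $t$ and labelled by $x'\in P_{0,u}$, which defines the norms $\xt pq$. The volume element of $\Sigma_t$ is $b\,du\,d\mu_{t,u}$, and the area element $d\mu_{t,u}$ has logarithmic derivative $n\,\trc$ along the generators.

\subsection{Regularity assumptions on the phase}

The constant $\ep>0$ is small. The following bounds are uniform in $(t,u,\om)$. Those involving $q\in\mathbb Z$ may depend on $q$.

\medskip
\noindent{\bf Assumption A} (regularity at fixed time):
\begin{gather*}
|n-1|+|\nabla n|+|b-1|+|\pr_\om b|+|\trc|\les\ep,\qquad \big||N_\om-N_\nu|-|\om-\nu|\big|\les\ep|\om-\nu|,\\
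\|\Gamma_\om\|_{L^4(P_{t,u})}\les1,\qquad \|\trc\|_{L^2(P_{t,u})}+\|\nabla\trc\|_{L^2(P_{t,u})}\les\ep .
\end{gather*}

\noindent{\bf Assumption B} (trace norms): $\|\chi\|_{\xt\infty2}+\|Lb\|_{\xt\infty2}\les1$.

\medskip
\noindent{\bf Assumption C} (transport of the high frequencies): for each $R\ge1$ there is a decomposition $b^q\trc=a'+a''$ with
\[
\|\nabb a'\|_{L^2(\HH_u)}+R^{-1}\|\lap a'\|_{L^2(\HH_u)}+R\|a''\|_{\xt2\infty}+R\|La''\|_{\xt21}\les\ep .
\]

\noindent{\bf Assumption D} (a single patch): if $\la\ge1$ and $f$ is supported in $\la\le|\xi|\le2\la$, $|\om-\nu|\le2\la^{-1/2}$, then for $(r,s)=(1,0),(1,1),(1,2),(2,0)$,
\[
\Big\|\int e^{i|\xi|u}\,b^q(\trc)^r\big(\la^{1/2}(N-N_\nu)\big)^{\otimes s}f(\xi)\,d\xi\Big\|_{L^2(\Sigma_t)}\les\ep\|f\|_{L^2(\R^3)} .
\]

\begin{lemma}\label{lem:hyp}
The hypotheses of Theorem \ref{th:old}, without Assumption 3, imply Assumptions A--D.
\end{lemma}

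As in section 5 of \cite{IV}, these hypotheses are understood to include the control of $S$ at $t=0$ obtained in \cite{II}. Lemma \ref{lem:hyp} is proved in Appendix \ref{app}.

\subsection{The bounds for the error term}

\begin{theorem}\label{th1}
Under Assumptions A--D, the estimate \eqref{intro} holds with a constant independent of $p$. Under Assumptions A and D alone,
\begin{equation}\label{fixed}
\sup_{0\le t\le1}\|Ef\|_{L^2(\Sigma_t)}\les\ep\,\big\||\xi|\log^{1/2}(2+|\xi|)f\big\|_{L^2(\R^3)} .
\end{equation}
\end{theorem}

Expanding the exponential, \eqref{intro} gives $\int_0^1\exp(c\ep^{-2}\|Ef\|^2_{L^2(\Sigma_t)})\,dt\le2$ whenever $\||\xi|f\|_{L^2}\le1$, for some $c>0$.

\begin{theorem}\label{th2}
Let $\ep>0$ be small. For every large $\la$, there is a smooth family of optical functions on Minkowski space with the following properties. It satisfies Assumptions A--D, as well as Assumptions 1--3 of \cite{IV}, uniformly in $\la$. For some $f\ne0$ supported in $|\xi|\sim\la$,
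\[
\|Ef\|_{L^2(\Sigma_t)}\gtrsim\ep\sqrt{\log\la}\;\||\xi|f\|_{L^2(\R^3)}\qquad\text{for }0\le t\le\la^{-1}.
\]
\end{theorem}

Thus the weight in \eqref{fixed} is optimal. The choice $\la=e^p$ shows that the factor $\sqrt p$ in \eqref{intro} is optimal as well.

\begin{remark}
In these examples $\trc$ is also bounded in $B^1_{2,1}(P_{t,u})$, so a Besov bound of the type obtained in \cite{KR1} does not restore $p=\infty$. However, their initial foliation is not the particular one constructed in \cite{I}. We do not decide whether $p=\infty$ holds for that particular choice.
\end{remark}

\section{Proof of Theorem \ref{th1} (control of the error term)}

\subsection{The basic computation}

For a symbol $a(t,x,\om)$, let
\[
\T_af=\int_{\Sp}a\,F_\om(u_\om)\,d\om,\qquad F_\om(z)=\int_0^\infty e^{i\rho z}f(\rho\om)\rho^2d\rho ,
\]
so that $Ef=\T_{b^{-1}\trc}(|\xi|f)$. A norm without subscript is the $L^2$ norm on $\Sigma_t$, $\R^3$ or $\R$, as appropriate. We put $\|a\|_P=\sup_{t,u,\om}\|a\|_{L^2(P_{t,u})}$.

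The coarea formula gives $\|aF_\om(u_\om)\|\les\|a\|_P\|F_\om\|$. If the directions in the support of $f$ lie in a cap of radius $\theta$, then Cauchy--Schwarz and Plancherel give
\begin{equation}\label{basic}
\|\T_af\|\les\theta\,\|a\|_P\,\||\xi|f\| .
\end{equation}
From now on $a=b^q\trc$ for some integer $q$. By Assumption A and H\"older's inequality,
\begin{equation}\label{symb}
\|a\|_{L^\infty}+\|(1+\Gamma_\om)a\|_P+\|\nabla a\|_P\les\ep .
\end{equation}

\subsection{Structure of the proof of Theorem \ref{th1}}

By density, a finite partition of $\Sp$ and \eqref{basic}, we may assume that $f$ has compact support, vanishes for $|\xi|$ below a large constant, and has directions in the cap $\Omega=\{|\om-e_3|\le1/100\}$. Here $(e_1,e_2,e_3)$ is an orthonormal basis of $\R^3$.

Let $y=(u_{e_1},u_{e_2})$. For $|\om-e_3|\le1/10$, the Gram matrix of $\nabla u_\om,\nabla y^1,\nabla y^2$ is close to the identity by Assumption A. Since $\Sigma_t$ is complete, $(z,y)=(u_\om,y)$ is a covering map of $\Sigma_t$ onto $\R^3$, hence a bi-Lipschitz diffeomorphism. We call it the {\em $\om$-chart}. The Fourier variables dual to $(z,y)$ are denoted by $(\rho,\eta)$.

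\subsubsection{Step 1: decomposition in frequency}

For dyadic $\la$, let $f_\la$ be the restriction of $f$ to $\la\le|\xi|<2\la$.

\begin{proposition}\label{prop:freq}
At each time, $\|\T_af\|^2\les\sum_\la Z_\la^2$, where
\[
Z_\la=\ep\|f_\la\|+\sum_{j=-2,0,2}\la^j\|\T_{ab^j}(|\xi|^{-j}f_\la)\| .
\]
\end{proposition}

The proof is given in section \ref{sec:freq}. In Steps 2--4 we fix $\la$ and assume $f=f_\la$.

\subsubsection{Step 2: decomposition in angle}

Set $\theta_l=2^l\la^{-1/2}$ and $\mu_l=\la\theta_l$, and let $l_*$ be the largest integer with $\theta_{l_*}\le1$. Identify $\Omega$ with its projection on $e_3^\perp$. Take nested grids of squares of sides $\theta_l$, $l\geq0$, and let $\DD_l$ be the partition of $\Omega$ induced by the $l$-th grid. Choose a point $\nu_C$ in each $C\in\DD_l$.

An {\em $(\om,l)$-packet} is a function in $L^2(\Sigma_t)$ whose Fourier transform in the $\om$-chart is supported in $\{\la/4\le\rho\le8\la,\ |\eta|\le2\mu_l\}$.

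\begin{proposition}\label{prop:angle}
Let $m$ be a measure on $\Omega$ with $m(C)\les\theta_0^2$ for $C\in\DD_0$. Let $0\le l\le l_*$, let $G_\om$ be $(\om,l)$-packets, and set $\Phi_C=\int_CG_\om\,dm$ and $\mathcal G^2=\int_\Omega\|G_\om\|^2dm$. Then
\[
\|\Phi_\Omega\|\les\Big(\sum_{C\in\DD_l}\|\Phi_C\|^2\Big)^{1/2}+\la^{-1/2}\mathcal G\les\theta_l\,\mathcal G .
\]
\end{proposition}

The proof is given in section \ref{sec:angle}. To apply it, we decompose the symbol. In any dimension, $\varphi$ denotes a smooth radial cutoff equal to 1 on the unit ball and supported in its double. Let $\psi$ be a smooth cutoff equal to 1 on $[1/2,4]$ and supported in $[1/4,8]$. In the $\om$-chart, define
\[
Q^\om=\psi(D_z/\la),\qquad\Pi^\om_0=\varphi(D_y/\mu_0),\qquad\Pi^\om_l=\varphi(D_y/\mu_l)-\varphi(D_y/\mu_{l-1}),
\]
and put $\tilde a=\varphi(4D_z/\la)a$ and $a_0=\Pi^\om_0\tilde a$. Then $a_0$ satisfies \eqref{symb}, and $\|a-a_0\|_P\les\ep\la^{-1/2}$. The norms $\|a-\tilde a\|_P$ and $\|\tilde a-\sum_{l\le l_*}\Pi_l^\om\tilde a\|_P$ are $O(\ep/\la)$, and $Q^\om(\tilde aF_\om)=\tilde aF_\om$. Hence, as in \eqref{basic},
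\begin{equation}\label{dec}
\Big\|\T_af-\T_{a_0}f-\sum_{l=1}^{l_*}\int_\Omega Q^\om\Pi^\om_l(aF_\om)\,d\om\Big\|\les\ep\|f\| .
\end{equation}

\subsubsection{Step 3: control of the diagonal term}

\begin{proposition}\label{prop:diag}
Suppose the directions of $f$ lie in some $C\in\DD_0$. Then $\T_{a_0}f=\sum_{l=0}^{l_*}G_l+\mathcal R$, where $G_l$ is a $(\nu_C,l)$-packet, and
\[
\|G_l\|\les2^{-3l/2}\ep\|f\|,\qquad\|\mathcal R\|\les\la^{-1/2}\ep\|f\| .
\]
\end{proposition}

The proof is given in section \ref{sec:diag}.

\subsubsection{Step 4: the gain from integration in time}

\begin{proposition}\label{prop:time}
For $1\le l\le l_*$ and $C\in\DD_l$,
\[
\Big\|\int_CQ^\om\Pi^\om_l(aF_\om)\,d\om\Big\|_{L^2(\MM)}\les2^{-l/32}\ep\la^{-1}\Big(\int_C\|F_\om\|^2d\om\Big)^{1/2}.
\]
\end{proposition}

The proof is given in section \ref{sec:time}. It is the only one which uses Assumptions B and C.

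\subsubsection{Proof of Theorem \ref{th1}}

Let $f=f_\la$, so that $\int\|F_\om\|^2d\om\sim\la^2\|f\|^2$. Apply Proposition \ref{prop:diag} to the part of $f$ over each $C\in\DD_0$. There are $O(\la)$ remainders, so their sum has norm $O(\ep\|f\|)$. For each $l$, we sum the packets by Proposition \ref{prop:angle} with $m=\la^{-1}\sum_{C\in\DD_0}\delta_{\nu_C}$, which costs a factor $2^l$. Since $\sum2^{-l/2}<\infty$, we get $\|\T_{a_0}f\|\les\ep\|f\|$ at each time.

Next, let $x_l(t)$ be the norm of the $l$-th integral in \eqref{dec}. By Plancherel in $y$ and \eqref{symb}, $\sum_{l\ge1}\mu_l^2\|\Pi_l^\om(aF_\om)\|^2\les\ep^2\|F_\om\|^2$. Proposition \ref{prop:angle} with $dm=d\om$ and Proposition \ref{prop:time} therefore give
\begin{equation}\label{two}
\sup_t\sum_lx_l(t)^2\les\ep^2\|f\|^2,\qquad\|x_l\|_{L^2(0,1)}\les2^{-l/32}\ep\|f\| .
\end{equation}
The first bound yields $\|\T_af\|\les\ep\sqrt{\log\la}\,\|f\|$ at each time.

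For $i\ge0$, let $X_i^2=\sum_{ip\le l<(i+1)p}x_l^2$. By \eqref{two}, $X_i$ is $O(\ep\|f\|)$ in $L^\infty$ and $O(2^{-ip/32}\ep\|f\|)$ in $L^2$. Hence $\|X_i\|_{L^p}\les2^{-i/16}\ep\|f\|$. Since $\sum x_l\les\sqrt p\sum X_i$, we obtain
\[
\|\T_af\|_{L^p_tL^2(\Sigma_t)}\les\sqrt p\,\ep\|f\| .
\]

These two bounds hold for $q=-3,-1,1$. Inserting them in Proposition \ref{prop:freq} with $a=b^{-1}\trc$, and using the triangle inequality in $L^{p/2}(0,1)$, we obtain \eqref{fixed} and \eqref{intro}. \qed

\section{The key estimates}

In this section $t$ is fixed. Let $|\om-\nu|\le\theta\le1$, with $\om$ and $\nu$ within $1/10$ of $e_3$, and let $\phi(z,y)$ be $u_\om$ written in the $\nu$-chart. Assumption A gives
\begin{equation}\label{phi1}
|\pr_z\phi-1|\les|\om-\nu|,\qquad|\pr_y\phi|\sim|\om-\nu| .
\end{equation}
Differentiating $du_\om=\pr_z\phi\,du_\nu+\pr_A\phi\,dy^A$, we find
\begin{equation}\label{phi2}
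\pr_i\pr_j\phi=\big(\nabla^2u_\om-\pr_z\phi\,\nabla^2u_\nu-\pr_A\phi\,\nabla^2y^A\big)(\pr_i,\pr_j).
\end{equation}

For any $\sigma\in\Sp$, the integral of $\Gamma_\sigma^4$ over a slab $\{|u_\sigma-c|\le d\}$ is $O(d)$. On balls of radius $r\le1$, writing $\avg$ for a mean value, we thus have
\begin{equation}\label{morrey}
\avg\Gamma_\sigma^2\les r^{-1}.
\end{equation}
By Morrey's lemma, the functions $g(\nabla u_\sigma,\nabla u_{\sigma'})$ are bounded in $C^{1/2}$. Hence so are $b$ and the coefficients of $g$ in each chart. This has two consequences. First, in the $\nu$-chart, $\lap_\nu$ is $\pr_A\mathsf A^{AB}\pr_B$ divided by a density comparable to 1, with $\mathsf A\in C^{1/2}$ uniformly elliptic. Second, commuting with the volume density shows that the adjoint in $L^2(\Sigma_t)$ satisfies
\begin{equation}\label{adj}
\|\Pi^*-\Pi\|_{L^2\to L^2}\les\mu^{-1/2}\quad\text{for }\Pi=\varphi(D_y/\mu),\text{ or for }\Pi=Q^\nu\Pi_l^\nu\text{ and }\mu=\mu_l .
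\end{equation}

\subsection{Comparison of two wave fronts}

\begin{lemma}\label{lem:lap}
We have $b_\om\lap_\nu u_\om=\trc_\nu-\trc_\om+O\big(\theta(1+\Gamma_\om)\big)$.
\end{lemma}

\begin{proof}
Let $\dv_PX=\dv X-g(\nabla_{N_\nu}X,N_\nu)$. For any function $v$, $\lap_\nu v=\dv_P\nabla v-(N_\nu v)\dv N_\nu$. Since $\nabla u_\om=-b_\om^{-1}N_\om$ and $|N_\om|=1$, this gives
\[
b_\om\lap_\nu u_\om=g(N_\nu,N_\om)\dv N_\nu-\dv N_\om+g(\nabla_{N_\nu}N_\om,N_\nu-N_\om)+g(\nabb_\nu\log b_\om,N_\om-N_\nu).
\]
We conclude using \eqref{struct} and $|N_\om-N_\nu|\les\theta$.
\end{proof}

A {\em box} $B(r)$ is a set $\{|z-z_0|<\theta r,\ |y-y_0|<r\}$ in the $\nu$-chart.

\begin{lemma}\label{lem:flat}
The oscillation of $\pr_y\phi$ on $B(r)$ is $O\big(\theta(r/\theta)^{3/4}+\theta r^{1/2}\big)$. In particular,
\begin{equation}\label{taylor}
|\phi(z,y-w)-\phi(z,y)+w\cdot\pr_y\phi(z,y)|\les\theta^{1/4}|w|^{7/4}+\theta|w|^{3/2}.
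\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi1} we may assume $r\le\theta$. We use Campanato's iteration (see \cite{Gi}). On $B(r)$, the functions $u_\om,u_\nu$ vary by $O(\theta r)$ and $y$ varies by $O(r)$. The slab bound therefore gives
\begin{equation}\label{box}
\avg_{B(r)}\big(1+\Gamma_\om+\Gamma_\nu+\theta\Gamma_{e_1}+\theta\Gamma_{e_2}\big)^2\les r^{-1}.
\end{equation}
By \eqref{phi1} and \eqref{phi2}, it follows that $\avg_{B(r)}|\pr_z\pr_y\phi|^2\les r^{-1}$. Let $c$ be the mean of $\pr_y\phi$ on $B(r)$, let $\mathcal E(r)^2=\avg_{B(r)}|\pr_y\phi-c|^2$, and let $D_r=\{|y-y_0|<r\}$. Integrating in $z$, we get
\begin{equation}\label{leaf}
\big(\avg_{D_r}|\pr_y\phi(z,\cdot)-c|^2\big)^{1/2}\les\mathcal E(r)+\theta r^{1/2}\qquad\text{for every }|z-z_0|<\theta r .
\end{equation}

For each $z$, write $\phi=h+h'$ on $D_r$, where $h'\in H^1_0(D_r)$ and $\mathsf A^{AB}(z,y_0)\pr_A\pr_Bh=0$. We have $|\mathsf A-\mathsf A(z,y_0)|\les r^{1/2}$ and $|\pr_y\phi|\les\theta$. The energy estimate and Lemma \ref{lem:lap} then give
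\[
\avg_{D_r}|\pr_yh'|^2\les\theta^2r+r^2\avg_{D_r}(1+\theta^2\Gamma_\om^2).
\]
For $s\le1/2$, the oscillation of $\pr_yh$ on $D_{sr}$ is $\les s(\avg_{D_r}|\pr_yh-c|^2)^{1/2}$. We combine these bounds with \eqref{leaf}, average over $|z-z_0|<\theta sr$, and use \eqref{box}. In this range of $z$, the means of $\pr_y\phi(z,\cdot)$ on $D_{sr}$ differ by $O(\theta r^{1/2})$, again by the bound on $\pr_z\pr_y\phi$. Thus
\[
\mathcal E(sr)\le Cs\,\mathcal E(r)+C_s(r+\theta r^{1/2}),
\]
with $C$ independent of $s$. Fix $s$ with $Cs\le s^{3/4}$ and iterate from $\mathcal E(\theta)\les\theta$. This gives $\mathcal E(r)\les\theta(r/\theta)^{3/4}+\theta r^{1/2}$ for all boxes. Summing the differences of the means over dyadically shrinking boxes around each point gives the pointwise bound.
\end{proof}

\subsection{Estimates for functions localized in frequency}

\begin{lemma}\label{lem:ell}
Let $l\ge1$ and $\mu=\mu_l$, and let $\delta_A$ be the difference operator of step $1/\mu$ in $y^A$. Suppose $v\in H^1(P_{t,u})$ satisfies $\lap v=h+\dv_PW$, where $W$ is a tangential 1-form. Then, with all norms in $L^2(P_{t,u})$,
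\[
\mu\|\Pi_lv\|\les\mu^{-1/2}(\|\pr_yv\|+\|W\|)+\mu^{-1}\|h\|+\sum_{A,B}\|\delta_AW_B\| .
\]
\end{lemma}

\begin{proof}
For $\mu/2\le|\eta|\le2\mu$ we have
\begin{equation}\label{diff}
|e^{i\eta_1/\mu}-1|+|e^{i\eta_2/\mu}-1|\gtrsim1 .
\end{equation}
So it suffices to bound $\|\pr_y\delta_Av\|$. Apply $\delta_A$ to the equation in divergence form and test it against $\delta_Av$. Use $|\delta_A\mathsf A|\les\mu^{-1/2}$, and in the term containing $h$ move the difference onto the test function.
\end{proof}

For an $(\om,l)$-packet $G$, define in the $\om$-chart
\[
G^*(z,y)=\sup_{z',y'}|G(z',y')|\,(1+\la|z-z'|+\mu_l|y-y'|)^{-4}.
\]
Peetre's maximal inequalities (see sections 1.3 and 1.4 of \cite{Tr}) state that
\begin{equation}\label{peetre}
\|G^*\|\les\|G\|,\qquad(\pr_zG)^*\les\la G^*,\qquad(\pr_yG)^*\les\mu_lG^* .
\end{equation}
We also use their one dimensional version for $F_\om$.

\section{Proof of Proposition \ref{prop:freq} (almost orthogonality in frequency)}\label{sec:freq}

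Let $U_j=\T_{ab^j}(|\xi|^{-j}f_\la)$, $V_j=\T_{ab^j\nabla u}(i|\xi|^{1-j}f_\la)$ and $m_j=\dv(ab^j\nabla u)$. By \eqref{symb}, $\|m_j\|_P\les\ep$. Using \eqref{basic} and $|\nabla u|^2=b^{-2}$, we find
\[
\|\nabla U_j-V_j\|\les\ep\la^{1-j}\|f_\la\|,\qquad\dv V_j=-U_{j-2}+\T_{m_j}(i|\xi|^{1-j}f_\la).
\]
For $j=0,2$ this gives $\|\dv V_j\|\les\la^{2-j}Z_\la$. An integration by parts in $\langle V_j,\nabla U_j\rangle$ then shows that $\|V_j\|+\|\nabla U_j\|\les\la^{1-j}Z_\la$.

Let $\|h\|=1$, and let $h_\la$ be the mollification of $h$ at scale $1/\la$ in the $e_3$-chart. Then
\[
\langle\T_af_\la,h\rangle=\langle U_0,h-h_\la\rangle+\langle V_2,\nabla h_\la\rangle+\langle\T_{m_2}(i|\xi|^{-1}f_\la),h_\la\rangle .
\]
The volume density $J$ is in $C^{1/2}$, so $\|\langle D/\la\rangle^{1/4}(JU_0)\|\les Z_\la$. By Plancherel,
\begin{equation}\label{sq}
\sum_\la\Big(\|\langle D/\la\rangle^{-1/4}(h-h_\la)\|^2+\la^{-2}\|\nabla h_\la\|^2\Big)\les1 .
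\end{equation}
Hence the first two terms sum to $O((\sum Z_\la^2)^{1/2})$.

For the third term, fix $\om$ and work in the $\om$-chart. Let $\mathcal A(z)$ be $m_2$ times the volume density, viewed as a function of $z$ with values in $L^2_y$. It is bounded by $O(\ep)$. Let $\Delta_\la$ be a smooth Littlewood--Paley multiplier in $z$, equal to 1 for $\la\le|\rho|\le2\la$. By Cauchy--Schwarz and Plancherel, it suffices to show that
\[
\sum_\la\big\|\Delta_\la\langle\mathcal A,h_\la\rangle_{L^2_y}\big\|^2_{L^2_z}\les\ep^2 .
\]
Replacing $\Delta_\la\langle\mathcal A,h_\la\rangle$ by $\langle\Delta_\la\mathcal A,h_\la\rangle$ costs $O(\ep\la^{-1}\|\nabla h_\la\|)$ in $L^2_z$, which is acceptable by \eqref{sq}.

Since $\mathcal A$ is bounded, $\sum_\la\|\Delta_\la\mathcal A(z)\|^2_{L^2_y}\,dz\otimes\delta_{1/\la}$ is a Carleson measure of norm $O(\ep^2)$. The usual proof (chapter IV of \cite{St}) uses only Plancherel and the decay of the kernel, so it applies to Hilbert space valued functions. For $|z'-z|\le1/\la$ we have $|h_\la(z',y)|\les Mh(z,y)$, where $M$ is the Hardy--Littlewood maximal operator. Carleson's inequality (chapter II of \cite{St}) therefore gives
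\[
\sum_\la\int\|\Delta_\la\mathcal A(z)\|^2_{L^2_y}\|h_\la(z)\|^2_{L^2_y}\,dz\les\ep^2\|Mh\|^2\les\ep^2 .
\]
This proves Proposition \ref{prop:freq}. \qed

\section{Proof of Proposition \ref{prop:angle} (almost orthogonality in angle)}\label{sec:angle}

The second inequality is Cauchy--Schwarz. For the first, fix constants $1\ll M_1\ll M_2$. Two elements of $\DD_j$ are {\em close} if the corresponding squares are at distance at most $M_2\theta_j$. We write $C\sim C'$ if $C$ and $C'$ are not close but their parents are. Each $C$ is close or related to $O(1)$ elements.

\subsection{Separation of two patches}

Let $C\sim C'$ in $\DD_j$ with $j\ge l$. Put $\theta=\theta_j$, $\nu=\nu_C$, and $\Pi=\varphi(D_y/M_1\la\theta)$ in the $\nu$-chart. Let $\om\in C\cup C'$, and let $G$ denote $G_\om$ in the $\om$-chart. If $\kappa$ is the kernel of $\Pi$, then
\[
\Pi G_\om(z,y)=\int\kappa(w)\,G\big(\phi(z,y-w),y-w\big)\,dw .
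\]
We replace $\phi(z,y-w)$ by $\phi(z,y)-w\cdot\pr_y\phi(z,y)$. By \eqref{taylor} and \eqref{peetre}, the error is bounded pointwise by a constant times
\[
G^*\int|\kappa(w)|\,\la\big(\theta^{1/4}|w|^{7/4}+\theta|w|^{3/2}\big)(1+\la\theta|w|)^4dw\les d_jG^*,\qquad d_j=2^{-3j/2}+(\la\theta)^{-1/2}.
\]
The remaining integral equals
\[
(2\pi)^{-3}\int e^{i\rho\phi+i\eta\cdot y}\,\varphi\Big(\frac{\eta+\rho\,\pr_y\phi(z,y)}{M_1\la\theta}\Big)\widehat G(\rho,\eta)\,d\rho\,d\eta .
\]
By \eqref{phi1}, on the support of $\widehat G$ the cutoff equals 1 if $\om\in C$, and 0 if $\om\in C'$. With $\mathcal G_C^2=\int_C\|G_\om\|^2dm$, it follows that
\[
\|(1-\Pi)\Phi_C\|\les\theta d_j\mathcal G_C,\qquad\|\Pi^*\Phi_{C'}\|\les\theta d_j\mathcal G_{C'},
\]
where we used \eqref{adj} for the second bound. Since $\theta d_j=\la^{-1/2}(2^{-j/2}+\theta_j^{1/2})$, we obtain
\begin{equation}\label{cross}
|\langle\Phi_C,\Phi_{C'}\rangle|\les\la^{-1/2}\big(2^{-j/2}+\theta_j^{1/2}\big)\big(\mathcal G_C\|\Phi_{C'}\|+\mathcal G_{C'}\|\Phi_C\|\big).
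\end{equation}

\subsection{End of the proof of Proposition \ref{prop:angle}}

Let $X_j^2=\sum_{C\in\DD_j}\|\Phi_C\|^2$ and $X=\max_{l\le j\le l_*}X_j$. Two directions either lie in close elements of $\DD_l$, or lie in $C\sim C'$ for exactly one generation $j\ge l$. Fix $i$, expand $\|\Phi_{C_0}\|^2$ accordingly for each $C_0\in\DD_i$, and sum over $C_0$. By \eqref{cross},
\[
X_i^2\les X_l^2+\la^{-1/2}\mathcal G\sum_{j=l}^{l_*}\big(2^{-j/2}+\theta_j^{1/2}\big)X_j\les X_l^2+\la^{-1/2}\mathcal GX .
\]
Hence $X\les X_l+\la^{-1/2}\mathcal G$. Since $\DD_{l_*}$ has $O(1)$ elements, $\|\Phi_\Omega\|\les X$. \qed

\section{Proof of Proposition \ref{prop:diag} (control of the diagonal term)}\label{sec:diag}

Let $\nu=\nu_C$ and $\Psi=\T_{a_0}f$, and normalize $\ep\|f\|=1$. We take $G_l=Q^\nu\Pi_l^\nu\Psi$. It suffices to prove
\begin{gather}
\|\Psi\|+\la^{-1/2}\|\nabb_\nu\Psi\|\les1,\qquad\|\Pi^\nu_l\Psi\|\les2^{-3l/2},\label{d1}\\
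\|(1-Q^\nu)\Psi\|\les\la^{-1/2}.\label{d2}
\end{gather}
Since $\|a-a_0\|_P\les\ep\la^{-1/2}$, the estimate \eqref{basic} allows us to replace a factor $a$ by $a_0$ in Assumption D. In particular $\|\Psi\|\les1$.

\subsection{Tangential frequencies}

We have $\nabb_\nu\Psi=V+W$, where
\[
V=\int_Ca_0F_\om'(u_\om)\nabb_\nu u_\om\,d\om,\qquad W=\int_CF_\om(u_\om)\nabb_\nu a_0\,d\om .
\]
The vector $\nabb_\nu u_\om$ is the projection of $-b_\om^{-1}(N_\om-N_\nu)$ on $N_\nu^\perp$. So $\|V\|\les\la^{1/2}$ by Assumption D, while $\|W\|\les\la^{1/2}$ by \eqref{basic}. Next,
\[
\dv_PV=\int_C\Big(a_0|\nabb_\nu u_\om|^2F_\om''+a_0(\lap_\nu u_\om)F_\om'+\nabb_\nu a_0\cdot\nabb_\nu u_\om\,F_\om'\Big)d\om .
\]
We insert Lemma \ref{lem:lap}. Assumption D applies to the first term and to the terms containing $\trc_\nu$ and $\trc_\om$. The other terms have symbols of norm $\|\cdot\|_P\les\ep\la^{-1/2}$, so \eqref{basic} applies. Thus $\|\dv_PV\|\les\la$.

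In the $\nu$-chart, $W_A=\int_C(H_A+\pr_A\phi\,H_z)\,d\om$, where $H_i=F_\om\pr_ia_0$ and the derivative of $a_0$ is taken in the $\om$-chart. Each $H_i$ is an $(\om,0)$-packet of norm $O(\ep\|F_\om\|)$. By \eqref{phi1}, its $y$-derivatives in the $\nu$-chart have norm $O(\la^{1/2}\ep\|F_\om\|)$. Since $\pr_y\phi$ is bounded in $C^{1/2}$, and $\ep\int_C\|F_\om\|d\om\les\la^{1/2}$, we get
\[
\|\delta_AW_B\|\les\la^{1/2}(2^{-l}+\mu_l^{-1/2}).
\]
Lemma \ref{lem:ell}, integrated in $z$, now gives $\|\Pi_l^\nu\Psi\|\les2^{-l}(2^{-l}+\mu_l^{-1/2})$. This proves \eqref{d1}.

\subsection{Normal frequencies}

We work in the $\nu$-chart and omit $y$ from the notation. Let $\kappa$ be the kernel of $Q^\nu$. For $|\beta-1|\le1/2$ we have $\int\kappa(w)F_\om(s-\beta w)dw=F_\om(s)$. We use this with $s=\phi(z)$ and $\beta=\pr_z\phi(z)$. For each $w$, we then translate $z$ by $w$. This gives $\|(1-Q^\nu)\Psi\|\les\int|\kappa(w)|\,\|I_w\|\,dw$, where
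\begin{gather*}
I_w(z)=\int_C\Big(a_0(z)F_\om(\phi(z))-a_0(z+w)F_\om(\phi(z)+r)\Big)d\om,\\
r=\phi(z+w)-w\,\pr_z\phi(z+w)-\phi(z)=-\int_0^ws\,\pr_z^2\phi(z+s)\,ds .
\end{gather*}
It suffices to show $\|I_w\|\les\la^{-1/2}$. In the rest of this section, implicit constants may contain a fixed power of $1+\la|w|$. In this sense $|w|\les\la^{-1}$, and $F_\om^*(\phi(z+s))\sim F_\om^*(\phi(z))$ for $|s|\le|w|$.

By \eqref{phi1}, $|r|\le C_0\la^{-1/2}|w|$ for a constant $C_0$. Let $r_0$ be the function $\int_0^ws\,\nabla^2u_\nu(\pr_z,\pr_z)(z+s)ds$, truncated at $\pm C_0\la^{-1/2}|w|$. It does not depend on $\om$. The truncation can only decrease $|r-r_0|$, so \eqref{phi2} gives
\[
|r-r_0|\les|w|\int_{|s|\le|w|}\big(1+\Gamma_\om+\la^{-1/2}\Gamma'\big)(z+s)\,ds,\qquad\Gamma'=\Gamma_\nu+\Gamma_{e_1}+\Gamma_{e_2}.
\]
By Taylor's formula, the integrand of $I_w$ is $-r_0a_0F_\om'(\phi)$ plus a term bounded by a constant times
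\begin{equation}\label{rem}
\Big(|a_0(z+w)-a_0(z)|+\la^2r^2|a_0|\Big)F_\om^*(\phi)+|r-r_0|\,|a_0F_\om'(\phi)| .
\end{equation}
The first contribution is $-r_0\T_{a_0}(i|\xi|f)$, which has norm $O(\la^{-1/2})$ by Assumption D.

We claim that \eqref{rem} has norm $O(\ep\la^{-1}\|F_\om\|)$. For the terms without $\Gamma'$, this follows from the coarea formula, the bounds \eqref{symb} for $a_0$, and H\"older's inequality with the $L^4(P_{t,u})$ bounds for $a_0$ and $\Gamma_\om$. For the term with $\Gamma'$, note that $H=a_0F_\om'$ is an $(\om,0)$-packet. So $H^*$ is comparable to a constant on each ball of radius $1/\la$, and \eqref{morrey} gives $\|\la^{-1/2}\Gamma'(\cdot+s)H\|\les\|H^*\|\les\ep\la\|F_\om\|$. This proves the claim. Integrating it over $C$ gives \eqref{d2}. \qed

\section{Proof of Proposition \ref{prop:time} (the gain from integration in time)}\label{sec:time}

Write $\theta=\theta_l$, $\mu=\mu_l$ and $K=2^{\lfloor l/4\rfloor}$. For bounded $l$ the proposition follows from Cauchy--Schwarz, so we assume that $K$ is large. For functions attached to the direction $\om$, let
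\[
\|H\|_*=\|H\|_{L^2_{u,x'}L^\infty_t}+\|LH\|_{L^2_{u,x'}L^1_t}.
\]

\begin{lemma}[Averaging lemma]\label{lem:av}
For $C\in\DD_l$,
\[
\Big\|\int_CQ^\om\Pi^\om_lH_\om\,d\om\Big\|_{L^2(\MM)}\les K^{-1/4}\theta\Big(\int_C\|H_\om\|_*^2\,d\om\Big)^{1/2}.
\]
\end{lemma}

This lemma implies the proposition. Indeed, use Assumption C with $R=\mu K^{-1/8}$. Then $\|a''F_\om\|_*\les\ep K^{1/8}\mu^{-1}\|F_\om\|$, and we apply Lemma \ref{lem:av} to $H_\om=a''F_\om$. For $a'$, Lemma \ref{lem:ell} gives $\|\Pi_l^\om a'\|_{L^2(\HH_u)}\les\ep K^{-1/8}\mu^{-1}$, and we use Cauchy--Schwarz in $\om$. We conclude since $\theta/\mu=1/\la$ and $K^{-1/8}\sim2^{-l/32}$.

\subsection{Straightening the generators}

Let $\nu\in\Omega$ and let $\vt$ be small. Choose $\nu_1,\nu_2$ at distance $\vt$ from $\nu$ and $\sqrt2\,\vt$ from each other, and set
\[
z=u_\nu,\qquad Y^A=\vt^{-1}(u_{\nu_A}-u_\nu).
\]
By Assumption A, the $\nabla Y^A$ are bounded and the $\nabb_\nu Y^A$ are nearly orthonormal. Hence $(z,Y)$ is another bi-Lipschitz chart on each $\Sigma_t$.

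\begin{lemma}\label{lem:gen}
Let $|\om-\nu|\le2\vt$ and $I=[t_0,t_0+\tau]\subset[0,1]$. Let $\gamma_{p,\om}$ be the generator of direction $\om$ through $p\in\Sigma_{t_0}$. Along this generator, for $t\in I$,
\[
\dot z=O(\vt^2),\qquad\dot Y=n\,v(p,\om)+O(\vt\tau^{1/2}+\vt^2),
\]
where $|v|\les\vt$ and $\om\mapsto v(p,\om)$ is uniformly bi-Lipschitz.
\end{lemma}

\begin{proof}
For $\sigma\in\{\nu,\nu_1,\nu_2\}$ we have $\dot u_\sigma=nb_\om\alpha_\sigma$, where
\[
\alpha_\sigma=-{\bf g}(\dd u_\om,\dd u_\sigma)=\frac{1-g(N_\om,N_\sigma)}{b_\om b_\sigma}=\frac{b_\sigma|\nabb_\om u_\sigma|^2}{b_\om(1+g(N_\om,N_\sigma))}=O(\vt^2).
\]
Define $v^A=(\vt b_\nu)^{-1}g(N_\om,N_\nu-N_{\nu_A})$, evaluated at $p$. By Assumption A, $v$ has the stated properties, and $\dot Y=nv+O(\vt^2)$ at $t_0$. By Assumption B, $b_\om$ varies by $O(\tau^{1/2})$ along the generator. It remains to show that $\alpha_\sigma$ varies by $O(\vt^2\tau^{1/2})$.

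The eikonal equation implies $\dd^2u_\om(L_\om,\cdot)=0$, and likewise for $\sigma$. Hence
\[
L_\om\alpha_\sigma=b_\om^{-1}\dd^2u_\sigma(N_\om-N_\sigma,N_\om-N_\sigma).
\]
The component of $N_\om-N_\sigma$ along $N_\sigma$ is $O(\vt^2)$, and the tangential part of $\dd^2u_\sigma$ is $-b_\sigma^{-1}\chi_\sigma$. So
\[
|L_\om\alpha_\sigma|\les\vt^2\big(|\chi_\sigma|+\vt(1+\Gamma_\sigma)\big).
\]

Let $B=\{t\in I,\ |z-z(p)|\le\vt^2\tau,\ |Y-Y(p)|\le\vt\tau\}$. The generators of directions $\om$ and $\sigma$ satisfy $\dot z=O(\vt^2)$ and $\dot Y=O(\vt)$. Those which meet a fixed spatial dilate of $B$ therefore stay in another fixed dilate. Their flows have Jacobians comparable to 1. On any fixed dilate of $B$, Assumption B gives $\avg|\chi_\sigma|\les\tau^{-1/2}$, and \eqref{box} gives $\vt\avg(1+\Gamma_\sigma)\les\tau^{-1/2}$. Consequently, for $t\in I$,
\[
\avg_{p'\in B\cap\Sigma_{t_0}}\big|\alpha_\sigma(\gamma_{p',\om}(t))-\alpha_\sigma(p')\big|\les\vt^2\tau^{1/2}.
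\]
Finally, apply Lemma \ref{lem:flat} to $u_\sigma$ in the $\om$-chart. By the last formula for $\alpha_\sigma$, its oscillation on each time slice of a fixed dilate of $B$ is $O(\vt^2\tau^{1/2})$. So the averaged bound also holds for $p'=p$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:av}}

Let $\vt=\theta K^{-2}$, and split $[0,1]$ into intervals $I$ of equal length $\tau\sim K/(\vt\mu)$. Since $\theta\mu\sim K^8$,
\begin{equation}\label{scales}
\vt\le K^{-2},\qquad\tau\sim K^{-5},\qquad\mu\vt\sim K^6,\qquad\la\vt^2\tau\sim K^{-1}.
\end{equation}
Split $C$ along a grid of side $\vt$. By Cauchy--Schwarz, it suffices to prove the lemma for each piece $c$, with $\vt$ in place of $\theta$. Fix $\nu\in c$.

\medskip
\noindent{\em Reduction to an X-ray transform.} By \eqref{phi1}, for $\om\in c$,
\[
\la|\phi(z,y)-\phi(z',y')-(z-z')|\les K^{-2}\big(\la|z-z'|+\mu|y-y'|\big),
\]
and $\pr_z\phi=1+O(K^{-2})$. Comparing kernels, Schur's test shows that $Q^\om\Pi^\om_l-Q^\nu\Pi^\nu_l$ has norm $O(K^{-2})$. By duality and \eqref{adj}, it suffices to prove
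\begin{equation}\label{dual}
\Big|\int_c\int_0^1\langle H_\om,h\rangle\,dt\,d\om\Big|\les K^{-1/4}\vt\Big(\int_c\|H_\om\|_*^2d\om\Big)^{1/2}\|h\|_{L^2(\MM)},
\end{equation}
where each $h(t)$ is a $(\nu,l)$-packet with spectrum in $|\eta|\ge\mu/2$.

On each $I=[t_0,t_0+\tau]$, use the flow $p\mapsto\gamma_{p,\om}(t)$ as a change of variables. Its Jacobian is $1+O(\tau^{1/2})$ by Assumption B. Then replace $H_\om(\gamma_{p,\om}(t))$ by $H_\om(p)$. On each generator, $\sum_I(\int_I|LH_\om|)^2\le(\int_0^1|LH_\om|)^2$, so the error is $O(\tau^{1/2}\|H_\om\|_*)$ in $L^2(\MM)$. Both errors are acceptable. Since $\sum_I\tau\|H_\om(t_0)\|^2\les\|H_\om\|_*^2$, the estimate \eqref{dual} follows from
\begin{equation}\label{xray}
\int_c\int_{\Sigma_{t_0}}\Big|\int_Ih(\gamma_{p,\om}(t))\,dt\Big|^2dp\,d\om\les K^{-1/2}\vt^2\tau\int_I\|h(t)\|^2dt .
\end{equation}

\medskip
\noindent{\em Proof of \eqref{xray}.} Partition the $(z,Y)$ space into cubes $D$ of side $\tau$. Let $s_D(t)$ be the integral over $[t_0,t]$ of the value of $n$ at the center of $D$. Thus $\dot s_D\sim1$. Let $p=(z,Y)\in D$. By Lemma \ref{lem:gen}, the bound on $\nabla n$ and \eqref{scales}, the point $\gamma_{p,\om}(t)$ has coordinates
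\[
\big(z+O(K^{-1}\la^{-1}),\ Y+s_D(t)v(p,\om)+O(K^{-1}\mu^{-1})\big).
\]
By \eqref{peetre},
\[
h(\gamma_{p,\om}(t))=h\big(t,z,Y+s_D(t)v(p,\om)\big)+O\big(K^{-1}h^*(\gamma_{p,\om}(t))\big).
\]
The last term satisfies \eqref{xray} with $K^{-2}$ in place of $K^{-1/2}$.

In the main term we may replace $h$ by $h_D=\beta_Dh$, where $\beta_D(z,Y)$ equals 1 on $3D$, is supported in $5D$, and has gradient $O(1/\tau)$. For fixed $p$, change variables from $\om$ to $v$. Then enlarge the domains of integration to $|v|\les\vt$ and $p\in\R^3$. Apply Plancherel in $Y$, with dual variable $\eta$. The integral in $t$ can be estimated either by Cauchy--Schwarz, or by Plancherel in the variable $v\cdot\eta$. The main term is therefore at most a constant times
\[
\vt^2\sum_D\int_I\int\min\Big(\tau,\frac1{\vt|\eta|}\Big)\,|\widehat{h_D}(t,z,\eta)|^2\,d\eta\,dz\,dt .
\]
The region $|\eta|\ge\mu K^{-1/2}$ contributes the right-hand side of \eqref{xray}.

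For the other region we use duality at fixed $t$. Let the functions $g_D$ have spectrum in $|\eta|\le\mu K^{-1/2}$, with $\sum\|g_D\|^2=1$, and let $g_0=\sum\beta_Dg_D$. Then $\|g_0\|\les1$ and $\|\pr_Yg_0\|\les\mu K^{-1/2}$. Let $J=|\det(\pr Y/\pr y)|$. By Lemma \ref{lem:flat}, $|\delta_AJ|\les(\mu\vt)^{-1/2}\les K^{-1/2}$. Using \eqref{diff}, we obtain
\[
\Big|\sum_D\int h_D\,\overline{g_D}\,dz\,dY\Big|=\Big|\int h\,\overline{g_0}J\,dz\,dy\Big|\les\|h\|\sum_A\|\delta_A(g_0J)\|\les K^{-1/2}\|h\| .
\]
So this region satisfies \eqref{xray} with $K^{-1}$ in place of $K^{-1/2}$. This proves Lemma \ref{lem:av}, and with it Proposition \ref{prop:time}. \qed

\section{Proof of Theorem \ref{th2} (optimality)}

\subsection{Construction of the phase}

In Minkowski space, $n=1$ and $k=0$. Fix $\nu\in\Sp$. In this section,
\[
z=x\cdot\om,\qquad y=x-z\om,\qquad\mu=\mu(\om)=\la|\nu-(\nu\cdot\om)\om| .
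\]
Let $\beta(\om)\in[0,1]$ be supported in $\la^{-2/5}\le|\om-\nu|\le\la^{-1/5}$, equal to 1 on $2\la^{-2/5}\le|\om-\nu|\le\la^{-1/5}/2$, and such that $|\pr^j\beta|\les|\om-\nu|^{-j}$. On its support, $\mu\gtrsim\la^{3/5}$. Moreover,
\[
\Lambda:=\int\beta^2\mu^{-2}d\om\sim\int\beta\mu^{-2}d\om\sim\la^{-2}\log\la .
\]
We solve $\pr_tu=|\nabla u|$ with initial data
\[
u_0=z+v,\qquad v=\ep\la^{1/2}\mu^{-3}\beta(\om)\cos(\la\nu\cdot y)\,\varphi(\la^{1/2}y)\varphi(z).
\]
Let $N_0=-\nabla u_0/|\nabla u_0|$. Then $u$ and $\nabla u$ are constant on the lines $x=x_0+tN_0(x_0)$. Since $|\nabla N_0|\les\ep\la^{1/2}/\mu\ll1$, the solution is smooth for $0\le t\le1$.

\subsection{Verification of the assumptions}

Let $\CS^j$ be the class of functions $h(t,x_0,\om)$, supported in the support of $v$, such that for all $i,i',\alpha$,
\[
|\pr_t^i(\om\cdot\nabla_{x_0})^{i'}\nabla^\alpha_{x_0,\om}h|\les\ep\la^{1/2}\mu^{j+|\alpha|-3}.
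\]
On this support, the first derivatives of $\la\nu\cdot y$ are $O(\mu)$ and the higher ones are $O(\la)=O(\mu^2)$. Hence $v\in\CS^0$. Also $\CS^i\CS^j\subset\CS^{i+j-2}$, from which we get $u-t-x\cdot\om\in\CS^0$ and $N+\om,\ b-1\in\CS^1$.

In the variables $(t,x_0)$, the vector field $L$ is $\pr_t$, and $N$ has components
\[
(I+tDN_0)^{-1}N_0=N_0-t(I+tDN_0)^{-1}(N_0\cdot\nabla)N_0\in-\om+\CS^1 .
\]
So $L$, $N$ and $\lb$ preserve each $\CS^j$. The derivatives $\nabla$ and $\pr_\om$, the latter at fixed $x$, map $\CS^j$ to $\CS^{j+1}$. In particular, $\chi$, $\zeta$, $\dd b$, $\pr_\om b$ and $\pr_\om(N+\om)$ belong to $\CS^2$. The support of $v$ meets each $P_{0,u}$ in a set of area $O(1/\la)$, so
\begin{equation}\label{class}
\|h\|_{L^\infty}\les\ep\la^{1/2}\mu^{j-3},\qquad\|h\|_{\xt2\infty}\les\ep\mu^{j-3}\qquad\text{for }h\in\CS^j .
\end{equation}

Thus these quantities are $O(\ep)$ pointwise, and they and their first derivatives in $(t,x,\om)$ are $O(\ep)$ in $\xt2\infty$. This gives Assumptions A and B. It also gives Assumptions 1 and 2 of \cite{IV}, with $\chi_1=\hch$ and $\chi_2=0$. For Assumption C, take $a''=0$ if $R\ge\mu$, and $a'=0$ otherwise. The $B^1_{2,1}$ bound for $\trc$ follows by interpolating \eqref{class} for $j=2$ and $j=4$.

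Assumption 3 of \cite{IV} is implied by the bound $\|NP_jN\trc\|_{L^2(\HH_u)}\les\ep$. Here $P_j$ is the projection of \cite{KR2}, an integral of the operators $e^{s\lap}$ against a measure of bounded mass. Since $N\trc$ and $NN\trc$ are in $\CS^2$, it suffices to bound $[bN,e^{s\lap}]$ on $L^2$ uniformly in $s$. Identify the surfaces $P_{t,u}$ by the flow of $bN$. Their metric then has a bounded derivative in $u$. So the derivative of the resolvent $(w-\lap)^{-1}$ is $O(1/|w|)$ for $|\arg w|\le3\pi/4$, and the contour formula for $e^{s\lap}$ gives the bound.

It remains to check Assumption D, at a frequency $\la'$ and on a patch of center $\nu'$. Let $\theta=\la'^{-1/2}$ and let $m$ be the symbol. If $\mu\theta\ge1$ wherever $\beta\ne0$ on the patch, then $\|m\|_P\les\ep\theta$ and \eqref{basic} suffices. Otherwise $\theta\les\la^{-3/5}$, and $\mu$ is comparable to a constant on the patch. Taylor's formula and \eqref{class} then give
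\[
m=m_0(t,x)\cdot\big(\theta^{-1}(\om-\nu')\big)^{\otimes s}+m_1,\qquad|m_0|\les\ep,\qquad|m_1|\les\ep\theta\la^{1/2},
\]
with $m_1$ supported in $|y|\les\la^{-1/2}$. So \eqref{basic} applies to $m_1$, and it suffices to bound $\T_1$ on the patch.

We linearize the phase as in \cite{SSS}. Let $U=|\xi|u$ and $\Theta=\nabla_\xi U|_{\xi=\nu'}$. Since $u-t-x\cdot\om\in\CS^0$, the map $x\mapsto\Theta$ is bi-Lipschitz, and $|\nabla_\xi^2U|\les|\xi|^{-1}$. Hence $e^{i(U-\xi\cdot\Theta)}$ has two bounded derivatives in the three variables $|\xi|/\la'$ and $(\om-\nu')/\theta$. After a cutoff, expand it in a Fourier series in these variables. The coefficients satisfy $\sum_{j\in\mathbb Z^3}\langle j\rangle^4|c_j(t,x)|^2\les1$. Cauchy--Schwarz in $j$ and Plancherel in $\Theta$ give $\|\T_1f\|\les\|f\|$.

\subsection{The lower bound}

Let $g_0\ge0$ be a Schwartz function on $\R$, with compactly supported Fourier transform, such that $g_0\ge1$ on $[-1,1]$. Define $\tilde f$ by prescribing its profiles
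\[
F_\om(s)=\beta(\om)\mu^{-1}e^{i\la(\nu\cdot\om)s}g_0(\la^{1/2}s).
\]
Then $\tilde f$ is supported in $|\xi|\sim\la$, and $\|\tilde f\|^2\sim\la^{-5/2}\Lambda$. Let $f=\tilde f/|\xi|$.

For $0\le t\le1/\la$ and $|x|\le\la^{-1/2}/2$, we have, uniformly as $\la\to\infty$,
\begin{gather*}
b^{-1}\trc=-\Delta_yv(x_0)+O(\ep^2\la\mu^{-2})=\ep\la^{1/2}\mu^{-1}\big(\beta\cos(\la\nu\cdot y)+o(1)\big),\\
\la(\nu\cdot\om)u=\la(t+\nu\cdot x)-\la\nu\cdot y+o(1).
\end{gather*}
Therefore
\[
\operatorname{Re}\big(e^{-i\la(t+\nu\cdot x)}Ef\big)=\ep\la^{1/2}\int\beta\mu^{-2}g_0(\la^{1/2}u)\big(\beta\cos^2(\la\nu\cdot y)+o(1)\big)d\om .
\]
Since $\mu\gg\la^{1/2}$, the mean of $\cos^2(\la\nu\cdot y)$ on the ball $|x|\le\la^{-1/2}/2$ is $1/2+o(1)$. So the mean of $|Ef|$ on this ball is $\gtrsim\ep\la^{1/2}\Lambda$, and
\[
\|Ef\|_{L^2(\Sigma_t)}\gtrsim\ep\la^{-1/4}\Lambda\sim\ep\la\Lambda^{1/2}\|\tilde f\|\sim\ep\sqrt{\log\la}\,\||\xi|f\| .
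\]
This proves Theorem \ref{th2}. \qed

\appendix

\section{Proof of Lemma \ref{lem:hyp}}\label{app}

{\em Assumption A.} The pointwise bounds are part of Assumptions 1 and 2 of \cite{IV}. The tensors $k$, $\hch$, $\zeta$ are bounded there in the norm $\mathcal N_1$, which controls $L^\infty_tL^4_{x'}$ by section 2.5 of \cite{IV}. Assumption 1 also bounds $\lb b$ in $\xt4\infty$, and $\nabb\trc$, $\lb\trc$ in $\xt2\infty$. As in section 3.1 of \cite{IV}, the bound for $\trc$ includes its $L^2(\HH_u)$ norm. By \eqref{struct}, $\trc$ and $L\trc$ are then $O(\ep)$ in $L^2(P_{t,u})$ for each $t$.

\medskip
\noindent{\em Assumption B.} Assumption 2 of \cite{IV} gives $\hch=\chi_1+\chi_2$, with $\chi_1$ bounded in $L^2_tL^\infty_{x'}$ and $\chi_2$ in $\xt\infty2$. Assumption 1 bounds $k(N,N)$ in $\xt\infty2$. It remains to use \eqref{struct} for $Lb$.

\medskip
\noindent{\em Assumption C.} Take $2^j\sim R$ and $a'=b^qP_{\le j}\trc$. The properties of the geometric Littlewood--Paley projections and the Bochner inequality, in section 2.6 of \cite{IV}, give
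\[
\|P_{\le j}\trc\|_{L^\infty}+\|\nabb P_{\le j}\trc\|_P+2^{-j}\|\nabb^2P_{\le j}\trc\|_P\les\ep .
\]
By Assumption 1, $\nabb b$ is bounded in $L^2\cap L^4(P_{t,u})$, and $\nabb^2b$ in $L^2(\HH_u)$. The product rule and the Gagliardo--Nirenberg inequality then give the bounds for $a'$. Section 2.7 of \cite{IV} provides
\[
\|P_i\trc\|_{\xt2\infty}+\|P_i(nL\trc)\|_{\xt21}+\|[nL,P_i]\trc\|_{L^1_tL^2_{x'}}\les2^{-i}\ep .
\]
Summing over $i>j$, and using Assumption B for $Lb$, gives the bounds for $a''$.

\medskip
\noindent{\em Assumption D.} Mixed norms now refer to the foliation of $u_\nu$. Lemma 7.7 of \cite{IV} states that, for $f$ supported as in Assumption D,
\begin{equation}\label{quote}
\|\T_mf\|_{L^2_{u,x'}L^\infty_t}\les(1+s^2)\ep\|f\|,\qquad m=b^q\trc\,\big(\la^{1/2}(N-N_\nu)\big)^{\otimes s}.
\end{equation}
It does not rely on Assumption 3, which enters \cite{IV} only in section 4. This settles the case $r=1$.

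For $r=2$ we adapt the argument of section 7.3 of \cite{IV}. Call a symbol {\em admissible} if it is a finite sum of terms of the following types, where $h$ does not depend on $\om$:
\begin{enumerate}
\item $hm'$, with $\|h\|_{L^\infty_{u,x'}L^1_t}\les1$ and $m'$ as in \eqref{quote};
\item $hm'$, with $\|h\|_{L^\infty_{u,x'}L^2_t}\les1$ and $\|m'\|_{L^2(\HH_{u_\om})}\les\ep\la^{-1/2}$;
\item $m'$, with $\|m'\|_{L^2(\MM)}\les\ep\la^{-1}$.
\end{enumerate}
An admissible symbol defines an operator of norm $O(\ep)$ from the patch into $L^2_{u,x'}L^1_t$. For the three types, this follows respectively from \eqref{quote}, from the space-time version of \eqref{basic}, and from $\int\|F_\om\|_{L^\infty}d\om\les\la\|f\|$.

After grouping terms, the decompositions in section 2.8 of \cite{IV} read
\[
\trc=h_0+m_1,\qquad|\hch|^2=h_1+h_2\cdot m_2+m_3+m_4 .
\]
Here $h_0$, $h_1$, $h_2$ do not depend on $\om$, and are bounded in $L^\infty$, $L^\infty_{u,x'}L^1_t$ and $L^\infty_{u,x'}L^2_t$ respectively. The terms $m_1,m_2,m_3$ satisfy the bound for $m'$ in type 2, and $m_4$ is of type 3. Also, $\db=\db_\nu+O(\la^{-1/2}(1+|k|))$, with $\db_\nu$ bounded in $L^\infty_{u,x'}L^2_t$.

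Let $m=b^q(\trc)^2$. By \eqref{struct}, and since $L_\nu u=\frac12b^{-1}|N-N_\nu|^2$,
\begin{gather*}
L_\nu\T_mf=\T_{Lm+(N_\nu-N)m}f+\T_{\la b^{-1}|N-N_\nu|^2m}\big(i|\xi|f/2\la\big),\\
Lm=-b^q\trc\,\big((q+2)\db\,\trc+(\trc)^2+2|\hch|^2\big).
\end{gather*}
The symbol $(N_\nu-N)m$ is of type 2 by Assumption A. In $m$, $Lm$ and $\la b^{-1}|N-N_\nu|^2m$, keep one factor $\trc$ and insert the above decompositions for $\db$, $|\hch|^2$ and the other factors $\trc$. This shows that these symbols are admissible. Hence $\T_mf$ and $L_\nu\T_mf$ are $O(\ep\|f\|)$ in $L^2_{u,x'}L^1_t$. Integrating along the generators of $u_\nu$ gives the same bound for $\T_mf$ in $L^2_{u,x'}L^\infty_t$, and so on each $\Sigma_t$. \qed

\begin{thebibliography}{99}

\bibitem{DS} D. Dos Santos Ferreira, W. Staubach, {\em Global and local regularity of Fourier integral operators on weighted and unweighted spaces}, arXiv:1104.0234.

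\bibitem{Gi} M. Giaquinta, {\em Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, {\em Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{KR1} S. Klainerman, I. Rodnianski, {\em Causal geometry of Einstein-vacuum spacetimes with finite curvature flux}, Invent. Math. 159 (2005), 437--529.

\bibitem{KR2} S. Klainerman, I. Rodnianski, {\em A geometric approach to the Littlewood--Paley theory}, Geom. Funct. Anal. 16 (2006), 126--163.

\bibitem{KRS} S. Klainerman, I. Rodnianski, J. Szeftel, {\em The bounded $L^2$ curvature conjecture}, Invent. Math. 202 (2015), 91--216.

\bibitem{RS} M. Ruzhansky, M. Sugimoto, {\em Global $L^2$-boundedness theorems for a class of Fourier integral operators}, arXiv:math/0311219.

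\bibitem{SSS} A. Seeger, C. D. Sogge, E. M. Stein, {\em Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991), 231--251.

\bibitem{Sm} H. F. Smith, {\em A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998), 797--835.

\bibitem{SmTa} H. F. Smith, D. Tataru, {\em Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005), 291--366.

\bibitem{St} E. M. Stein, {\em Harmonic analysis}, Princeton University Press, 1993.

\bibitem{I} J. Szeftel, {\em Parametrix for wave equations on a rough background I: regularity of the phase at initial time}, Ast\'erisque 443; arXiv:1204.1768.

\bibitem{II} J. Szeftel, {\em Parametrix for wave equations on a rough background II: construction and control at initial time}, Ast\'erisque 443; arXiv:1204.1769.

\bibitem{III} J. Szeftel, {\em Parametrix for wave equations on a rough background III: space-time regularity of the phase}, Ast\'erisque 401; arXiv:1204.1770.

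\bibitem{IV} J. Szeftel, {\em Parametrix for wave equations on a rough background IV: control of the error term}, Ast\'erisque 444; arXiv:1204.1771. Our numbering refers to the arXiv version.

\bibitem{TVV} T. Tao, A. Vargas, L. Vega, {\em A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\bibitem{Tr} H. Triebel, {\em Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
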